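\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strichartz estimates for curved solenoids]
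{Sharp Strichartz estimates for curved Aharonov--Bohm solenoids in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-(\nabla-iA)^2$, where the magnetic field is a non-integer flux
carried by a smooth, possibly knotted, curve in $\R^3$. We prove
Strichartz estimates for $e^{-itH}$ with an arbitrarily small loss of
derivatives. They hold on semiclassical time intervals for every curve
and every flux, and globally in time whenever the Kato smoothing
estimate holds. The loss is optimal, since every subpolynomial rate is
exceeded by some smooth curve. In particular, a generic small bend of
the straight solenoid preserves Kato smoothing but destroys all
lossless Strichartz estimates.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{solenoid} we mean a smooth, embedded, connected, oriented
curve $\Gamma\subset\R^3$ which is either closed or agrees with the
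vertical axis outside a compact set. Its Aharonov--Bohm
Hamiltonian~\cite{AB} is
\begin{equation}\label{eq:H}
H=-\nabla_A^2,\qquad \nabla_A=\nabla-iA.
\end{equation}
Here $A$ is a smooth, real, curl-free field on $\R^3\setminus\Gamma$
with circulation $2\pi\alpha$ around $\Gamma$, and we take the
Friedrichs extension from $C_c^\infty(\R^3\setminus\Gamma)$. Up to a
change of gauge, $H$ depends only on $\Gamma$ and on $\alpha$
modulo~$\Z$. We always assume $\alpha\notin\Z$. We are interested in
the Strichartz estimates
\begin{equation}\label{eq:strich}
\|e^{-itH}f\|_{L^q_tL^p_x}\les\|f\|_2,\qquad
\frac2q+\frac3p=\frac32,\quad 2<p\le6,
\end{equation}
and in the Kato smoothing estimate
\begin{equation}\label{eq:smooth}
\int_\R\|\zeta\,(1+H)^{\frac14}e^{-itH}f\|_2^2\,dt\le C_\zeta\|f\|_2^2,
\qquad \zeta\in C_c^\infty(\R^3).
\end{equation}
The exponents $q,p$ are as in \eqref{eq:strich} throughout.

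For large, regular, decaying magnetic potentials, Strichartz and
smoothing estimates are due to Erdo\u{g}an, Goldberg and
Schlag~\cite{EGS1}. Their hypotheses were relaxed, and the endpoint
was treated, in \cite{EGS2,MMT,DFVV,Gol}. In this theory, as in
\cite{ST,RS}, the Strichartz estimates are deduced from smoothing. The
potential in \eqref{eq:H} is beyond its reach, as it is not even
locally square integrable.

If $\Gamma$ is a straight line, then \eqref{eq:strich} follows from the
planar dispersive estimate of Fanelli, Felli, Fontelos and
Primo~\cite{FFFP} together with~\cite{KT}. Yang and Zhang~\cite{YZ}
recently proved Strichartz estimates for several fluxes in the plane,
again by way of smoothing. We know of no such result in the literature
for a curved solenoid. Since the field vanishes off $\Gamma$ and
classical particles move on straight lines, one might expect bending
to be harmless. We show that this is false, and we determine how much
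is lost. To measure the loss, define for $\lambda\ge1$
\[
S_q(\lambda):=\sup\big\{\|e^{-itH}f\|_{L^q([0,1/\lambda];L^p)}\::\:
\|f\|_2\le1,\ f=\one_{[0,\lambda^2]}(H)f\big\}.
\]
On this time scale a wave travels a bounded distance. For the
Laplacian of any smooth compact manifold, trapping or not, the
corresponding quantity is bounded~\cite{BGT}. Write
$x=(y,z)\in\R^2\times\R$. Let $\cC$ be the Fr\'echet space of smooth
maps $c:\R\to\R^2$ supported in $[0,1]$, and let
$\Gamma_c=\{(c(z),z):z\in\R\}$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any solenoid and let $\eps>0$.
\begin{enumerate}
\item[(i)] $S_q(\lambda)\les\lambda^\eps$ for all $\lambda\ge1$.
\item[(ii)] If $H$ satisfies \eqref{eq:smooth} and $p<6$, then
\begin{equation}\label{eq:loss}
\|e^{-itH}f\|_{L^q(\R;L^p)}\les\|(1+H)^\eps f\|_2.
\end{equation}
\item[(iii)] There is an absolute constant $c_0>0$ such that
\eqref{eq:smooth} holds, even with $\zeta=\la x\ra^{-7/2}$, whenever
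$\Gamma=\Gamma_c$ with $c\in\cC$ and $\|c\|_{C^4}<c_0$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) involve no smallness or curvature assumption. The
factor $\lambda^\eps$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $\Gamma_0$ be a solenoid which contains a straight segment. Suppose
that $1\le\omega(\lambda)\le C_\eps\lambda^\eps$ for every $\eps>0$.
Then there are solenoids $\Gamma$, arbitrarily close to $\Gamma_0$ in
$C^\infty$ and equal to $\Gamma_0$ off that segment, such that
\[
\limsup_{\lambda\to\infty}\ S_q(\lambda)/\omega(\lambda)=\infty
\]
for all $\alpha\notin\Z$ and all $q$. Moreover, there is a residual set
of $c\in\cC$ such that, for $\Gamma=\Gamma_c$, the function $S_q$ is
unbounded for all $\alpha\notin\Z$ and all~$q$.
\end{theorem}

Thus \eqref{eq:strich} fails for some smooth representative of every
knot type. Combining the two theorems gives the following.

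\begin{cor}
For a residual set of $c\in\cC$ with $\|c\|_{C^4}<c_0$, the Hamiltonian
of $\Gamma_c$ satisfies \eqref{eq:smooth} and \eqref{eq:loss}, whereas
each estimate \eqref{eq:strich} fails on every time interval.
\end{cor}

\begin{remark}
We prove \eqref{eq:smooth} only in the situation of (iii). For other
solenoids the global estimate \eqref{eq:loss} is therefore conditional,
while (i) and its sharpness are not. Our examples have a point at which
the curvature vanishes to infinite order. We do not decide whether
$S_q$ is bounded when the curvature has no zeros.
\end{remark}

Earlier counterexamples to Strichartz estimates rely on a slowly
decaying magnetic field~\cite{FG}, or on a singular electric potential
which also destroys smoothing~\cite{Duy}. Here the mechanism is
diffraction. A fast particle which passes through a loop of the
solenoid acquires a phase, cf.~\cite{BW}. Suitable loops act as
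apertures, and a long row of apertures guides a beam. This last effect
is familiar from open resonators~\cite{FL} and from quantum Zeno
dynamics~\cite{FPSS,EI}. By raising the frequency one can squeeze the
loops into an arbitrarily small smooth perturbation of a segment.

The main difficulty in Theorem~\ref{thm:main} is to show that a wave
cannot follow a curved arc of $\Gamma$ by repeated diffraction. In
coordinates which straighten the arc, the curvature becomes a nearly
constant force. We prove a weighted estimate for the resulting planar
Stark operator with a flux (Proposition~\ref{prop:stark}). The proof
uses Morawetz multipliers, as in \cite{PV,FV}. Its key point is that a
strongly anisotropic multiplier, combined with Rellich's theorem,
controls the force which the flux exerts on the wave. At frequency
$\lambda$, any smooth curve splits into $O(\lambda^\eps)$ arcs which
are either almost straight or covered by this estimate.

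\section{The basic setup}

Norms without a subscript are $L^2$ norms in all variables, or operator
norms. In any dimension, $\chi$ is a smooth, radially nonincreasing
function which equals $1$ on the unit ball and vanishes outside the
ball of radius~$2$.

In the plane we use the potential $\alpha\,d\arg y$. When it acts on
wave functions of $y$, the symbol $\nabla=(\nabla_1,\nabla_2)$ denotes
the covariant gradient, and $H_2=-\nabla^2$. We write $\|v\|_{(r)}$ for
the $L^2$ norm over $|y|\le r$. Fourier expansion on circles gives the
Hardy inequality of~\cite{LW},
\begin{equation}\label{eq:hardy}
\dist(\alpha,\Z)\,\big\||y|^{-1}v\big\|_{(r)}\le\|\nabla v\|_{(r)}.
\end{equation}
It follows that the form domain of $H$ consists of all $u\in L^2$ with
$\nabla_Au\in L^2$. By the diamagnetic inequality,
$\|u\|_6\les\|\nabla_Au\|_2$.

Let $\cK$ be a separable Hilbert space. We call $v\in L^2(\R^2;\cK)$
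\emph{regular} if it has compact support and if $\nabla v$ and $H_2v$,
computed on $\R^2\setminus\{0\}$, lie in~$L^2$. A \emph{potential} is a
$C^1$ family $V(y)$ of bounded self-adjoint operators on~$\cK$. It need
only be defined on a disc about the origin containing the support
of~$v$. Suppose that $v$ is regular and $(h^2H_2+V)v=G$. For a smooth
real function $b$, and a smooth real vector field $X$ with $X(0)=0$,
\begin{align}
\Re\la G,2X\cdot\nabla v+(\div X)v\ra
&=\int 2h^2\sum_{j,k}\partial_jX_k\,\Re\la\nabla_jv,\nabla_kv\ra
\label{eq:virial}\\
&\quad-\int\frac{h^2}2(\Delta\div X)|v|^2+\la(X\cdot\nabla V)v,v\ra,
\nonumber\\
\Re\la G,bv\ra
&=\int b\big(|h\nabla v|^2+\la Vv,v\ra\big)-\frac{h^2}2(\Delta b)|v|^2.
\label{eq:energy}
\end{align}
If $X$ and $b$ vanish near the origin, these are the usual integrations
by parts, since $\nabla_1$ and $\nabla_2$ commute. In general, multiply
$X$ and $b$ by $1-\chi(y/r)$. The terms in which this factor is
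differentiated tend to zero with $r$, by \eqref{eq:hardy} and
$X(0)=0$. As a consequence of \eqref{eq:energy}, if
$\la Vv,v\ra\ge-a|v|^2$ on $|y|\le2r$ with $a\ge0$, then
\begin{equation}\label{eq:cacc}
\|h\nabla v\|_{(r)}^2\les(a+h^2r^{-2})\|v\|_{(2r)}^2
+\|G\|_{(2r)}\|v\|_{(2r)}.
\end{equation}

Let $H_0=-\Delta$ if $\Gamma$ is closed, and $H_0=H_2-\partial_z^2$
otherwise. We choose the gauge so that $H=H_0$ outside a ball.
By~\cite{FFFP}, $\|e^{-itH_2}\|_{L^1\to L^\infty}\les|t|^{-1}$. Hence,
by~\cite{KT}, both choices of $H_0$ satisfy \eqref{eq:strich},
including the endpoint. For every $\vt>0$ this implies
\begin{equation}\label{eq:slice}
\|v\|_{L^2_tL^6_x}^2\les\vt^{-1}\|v\|^2+\vt\|(H_0-i\partial_t)v\|^2.
\end{equation}
Indeed, as in \cite{BGT,BGH}, cut $v$ smoothly into pieces of duration
$\vt$, apply Duhamel's formula to each piece, and sum the squares. After
a change of gauge, \eqref{eq:slice} also holds for $H$ when $v$ is
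supported in a simply connected open subset of $\R^3\setminus\Gamma$.

Parts (i) and (ii) of Theorem~\ref{thm:main} rest on the following
version of \eqref{eq:slice} across $\Gamma$. Part (iii) is proved in
the appendix.

\begin{prop}\label{prop:local}
Let $u\in L^2(\R;\mathcal D(H))$ vanish for $x$ outside a fixed ball,
and suppose that its spectrum with respect to $i\partial_t$ lies in
$[\lambda^2/4,4\lambda^2]$, $\lambda\ge1$. Then for every $\eps>0$
\[
\|u\|_{L^2_tL^6_x}\les\lambda^\eps
\big(\lambda^{\frac12}\|u\|+\lambda^{-\frac12}\|(H-i\partial_t)u\|\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i) and (ii)]
Because of the loss, we may sum over dyadic energy intervals by the
triangle inequality. Suppose first that $f$ has spectrum in
$[\lambda^2/2,2\lambda^2]$ with $\lambda$ large, and $\|f\|=1$. Put
$u=e^{-itH}f$. Let $\zeta\in C_c^\infty$ equal $1$ on a large ball.

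For (i), choose a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]$
and with compactly supported Fourier transform. Apply
Proposition~\ref{prop:local} to $\zeta\psi(\lambda t)u$. Apply
\eqref{eq:slice}, with $\vt=1/\lambda$, to
$(1-\zeta)\psi(\lambda t)u$. This proves the case $p=6$, and the other
cases follow by interpolation with the conservation of mass. Bounded
energies are covered by the Sobolev inequality.

For (ii), \eqref{eq:smooth} and integration by parts give
$\|\tilde\zeta u\|\les\lambda^{-1/2}$ and
$\|\tilde\zeta\nabla_Au\|\les\lambda^{1/2}$ for all
$\tilde\zeta\in C_c^\infty$. So Proposition~\ref{prop:local} controls
$\zeta u$. The function $v=(1-\zeta)u$ solves
$(H_0-i\partial_t)v=G$, where $G$ has compact support in $x$ and
$\|G\|\les\lambda^{1/2}$. Let $\Pi=\phi(H_0/\lambda^2)$, where
$\phi\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac18,8]$. The
operator $H_0$ satisfies \eqref{eq:smooth}. This is classical for
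$-\Delta$, and is the case $c=0$ of (iii) otherwise. By duality,
\[
\Big\|\int_\R e^{itH_0}\Pi G(t)\,dt\Big\|_2\les\lambda^{-\frac12}\|G\|
\]
for all $G$ with this spatial support. Since $q>2$, the
Christ--Kiselev lemma~\cite{CK} and \eqref{eq:strich} for $H_0$ give
$\|\Pi v\|_{L^qL^p}\les1$, as in~\cite{RS}. On the spectral support of
$(1-\Pi)v$ we have $|H_0-i\partial_t|\gtrsim H_0+\lambda^2$. Therefore
$\|(1-\Pi)v\|_{L^2L^6}\les\lambda^{-1}\|G\|\les1$, and we interpolate
with the bound in $L^\infty L^2$. For bounded energies, estimate
$\zeta u$ by the Sobolev inequality and treat $v$ as above with
$\Pi=1$.
\end{proof}

\section{Large energies}\label{sec:large}

In this section we prove Proposition~\ref{prop:local}. We need two
planar estimates, whose proofs are given in the next section. The first
says that a wave with nonzero transverse energy does not concentrate
at the flux.

\begin{lemma}\label{lem:morrey}
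Let $0<h\le1$ and $\|V(0)\|+\|\nabla V\|\le C_0$. Assume that
$V(0)\ge1$, or $V(0)\le-1$, or $h=1$. Let $v$ be regular, with
$(h^2H_2+V)v=hg$. Then
\[
\sup_{r\ge h}\ r^{-1}\big(\|v\|_{(r)}^2+\|h\nabla v\|_{(r)}^2\big)
\les\|v\|^2+\cB,
\]
where $\cB:=\|g\|(\|g\|+\|v\|+\|h\nabla v\|)$.
\end{lemma}

The second says that the flux cannot hold a wave against a nearly
constant force. Here $e_1=(1,0)$.

\begin{prop}\label{prop:stark}
For $0<\delta<\frac14$ there is $\eta_1=\eta_1(\delta,\alpha)>0$ with
the following property. Let $T\ge1$ and $L\ge T^2$. Let $E$ be bounded
and self-adjoint on $\cK$, and let $Q$ be a potential with
\[
Q(0)=0,\qquad\|\nabla Q-e_1\|\le\eta_1,\qquad
\|[E,Q(y)]\|\le C_1|y|/T.
\]
Then every regular $w$ supported in $|y|\le L$ satisfies
\[
\big\|(1+|E|+|y|)^{-\frac14}w\big\|^2\le C L^\delta
\big(T^{-1}\|w\|^2+T\|(H_2+Q-E)w\|^2\big),
\]
where $C$ depends only on $\delta$, $\alpha$ and $C_1$.
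\end{prop}

We shall use twice that Fourier inversion gives, for
$\phi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:comm}
\|[\phi(E/m^2),Q(y)]\|\les m^{-2}\|[E,Q(y)]\|.
\end{equation}

Now let $u$ be as in Proposition~\ref{prop:local}. We may take
$\lambda$ large and $\eps$ small, and normalize
$\|u\|\les\lambda^{-1/2}$, $\|(H-i\partial_t)u\|\les\lambda^{1/2}$.
Then $\|\nabla_Au\|\les\lambda^{1/2}$, so the normalization survives
smooth spatial cut-offs. Away from $\Gamma$ we use \eqref{eq:slice}. We
may thus assume that $u$ is supported in a tube of small radius $r_0$
around a short arc of $\Gamma$.

Parametrize the arc by arclength $\gamma(s)$, choose a parallel
orthonormal frame $n_1,n_2$ of its normal bundle, and write
$x=\gamma(s)+y_1n_1+y_2n_2$. The metric is $J^2ds^2+dy^2$, where
$J=1-k(s)\cdot y$ and $k$ is the curvature vector. We extend $k$ to an
element of $C_c^\infty(\R;\R^2)$. In the gauge $A=\alpha\,d\arg y$,
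conjugation by $J^{1/2}$ turns $H-i\partial_t$ into
\[
P=H_2+D_sJ^{-2}D_s-i\partial_t,\qquad D_s=-i\partial_s,
\]
plus a bounded potential, which plays no role. Let $\cK$ be the space
of functions in $L^2(\R_t\times\R_s)$ whose spectrum with respect to
$i\partial_t$ lies in $[\lambda^2/4,4\lambda^2]$.

\begin{lemma}\label{lem:shell}
Let $1\le m\le\lambda^3$ and $m^{-2}\le\vt\les1$. If $v$ is regular
and is supported in the tube and in $|y|\les m\vt$, then
\[
\|v\|_{L^2L^6}^2\les\log\lambda\,\Big(\vt\|Pv\|^2+\sup_{r\ge1/m}
\frac{m^2\|v\|_{(r)}^2+\|\nabla v\|_{(r)}^2}{mr}\Big).
\]
\end{lemma}

\begin{proof}
Use a partition of unity in $y$ adapted to the dyadic annuli
$|y|\sim r$, each split into three sectors. The resulting pieces have
bounded overlap, so it suffices to sum the squares of their $L^2L^6$
norms. Each lives in a simply connected set, so that \eqref{eq:slice}
applies. For $r\ge1/m$ use the time scale $r/m\les\vt$. Each of these
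$O(\log\lambda)$ pieces is then bounded by the expression in
parentheses. For $r<1/m$ use the time scale $r^2$. By
\eqref{eq:hardy}, these pieces together contribute
$\les\|\nabla v\|_{(C/m)}^2+m^{-2}\|Pv\|^2$.
\end{proof}

Let $\sigma$ be the frequency dual to $s$, and let $\eta>0$ be a small
constant. By smooth Fourier multipliers at the scale $\lambda$, write
\[
u=u_{\rm lo}+\sum_Wu_W+u_{\rm hi}.
\]
Here $u_{\rm lo}$ has $|\sigma|\le\lambda/4$ and $u_{\rm hi}$ has
$|\sigma|\ge10\lambda$. Each of the $O(1/\eta)$ terms $u_W$ has
$\sigma\in W$, where $W$ is an interval of length $\eta\lambda$ whose
center satisfies $\lambda/8\le|\sigma_0|\le20\lambda$. The commutators
of these multipliers with $P$ have norm $O(\lambda)$. Hence every term
satisfies the same normalization as $u$. It suffices to estimate the
terms after multiplication by a fixed cut-off $\chi_0(s)$ equal to $1$
on the support of $u$.

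Pairing $Pu_{\rm hi}$ with $u_{\rm hi}$ gives
$\|\nabla u_{\rm hi}\|+\|D_su_{\rm hi}\|\les\lambda^{-1/2}$, and the
Sobolev inequality finishes this term. For $u_{\rm lo}$ we may replace
$D_s$ in $P$ by $D_s\chi(D_s/\lambda)$, with an error
$O(\lambda^{-\infty})$. On the frequency support of $u_{\rm lo}$ we have
$i\partial_t-D_s^2\ge m^2$, where $m=\lambda/4$. We modify this
multiplier elsewhere so that the inequality holds on all of $\cK$.
Lemma~\ref{lem:morrey} with $h=1/m$, followed by Lemma~\ref{lem:shell}
with $\vt=1/m$, gives $\|\chi_0u_{\rm lo}\|_{L^2L^6}^2\les\log\lambda$.

It remains to treat $u_W$, which travels along the curve. The current
$j(s)=\Re\la J^{-2}D_su_W,u_W\ra_{L^2_{t,y}}$ satisfies
$|j'(s)|=|\Im\la Pu_W,u_W\ra_{L^2_{t,y}}|$. Thus $|j|\les1$. By
Bernstein's inequality,
$\sup_s\|(D_s-\sigma_0)u_W(s)\|\le C\eta\lambda\sup_s\|u_W(s)\|$. For
small $\eta$ we conclude that
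\begin{equation}\label{eq:current}
\sup_s\|u_W(s)\|_{L^2_{t,y}}^2\les\lambda^{-1}.
\end{equation}
This allows us to localize to short arcs.

\begin{lemma}\label{lem:arcs}
One can write $\chi_0=\sum_I\chi_I$, with $O(\lambda^\eps\log\lambda)$
intervals $I$, so that the following holds. If $I$ has center $s_I$ and
length $\ell$, then $\lambda^{-1/2}\le\ell\le\lambda^{-\eps}$, the
function $\chi_I$ is supported in $2I$, and
$|\chi_I^{(j)}|\les\ell^{-j}$. There is
$\kappa\ge(\lambda\ell^3)^{-1/2}$ with $|k|+\ell|k'|\les\kappa\les1$ on
$4I$, and either
\begin{enumerate}
\item[(a)] $\kappa=(\lambda\ell^3)^{-1/2}$, or
\item[(b)] $\kappa=|k(s_I)|$ and $\ell|k'|\le\eta\kappa$ on $4I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $k$ as complex-valued. Take its Taylor polynomials of degree
$d=\lceil10/\eps\rceil$ at the points of $\lambda^{-\eps}\Z$ near the
support of $\chi_0$. Each approximates $k$ in $C^1$ up to
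$O(\lambda^{-5})$ within distance $O(\lambda^{-\eps})$ of its base
point. Let $Z$ be the set of complex roots of those polynomials which
are not identically zero. It has $O(\lambda^\eps)$ points. For a small
$c=c(d)$ put
\[
\ell(s)=c\eta\big(\lambda^{-\frac13}+\min(\lambda^{-\eps},\dist(s,Z))\big).
\]
This function has a small Lipschitz constant. So there is a Whitney
cover by intervals of length $\ell(s_I)$, with an adapted partition of
unity. The number of intervals is
$\les\int ds/\ell(s)\les\lambda^\eps\log\lambda$.

If $\dist(s_I,Z)\le\lambda^{-1/3}$, then $\lambda\ell^3\sim1$ and we
choose (a). Otherwise let $p$ be the polynomial based nearest to $s_I$.
From $|p'|\le d|p|/\dist(\cdot,Z)$ we get
$\ell|p'|\le\frac\eta2|p(s_I)|$ on $4I$. Then
$\kappa=\max(|k(s_I)|,(\lambda\ell^3)^{-1/2})$ has the required
properties, because $\kappa\ge\lambda^{-1/2}$.
\end{proof}

Fix $W$ and $I$, and put $w=\chi_Iu_W$. It suffices to show that
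$\|w\|_{L^2L^6}\les\lambda^\eps$. Multiply $k-k(s_I)$ by a cut-off equal
to $1$ on $3I$ and supported in $4I$. The bounds of
Lemma~\ref{lem:arcs} then hold on all of $\R$, up to absolute
constants. Let $B=b(D_s)$, where $b(\sigma_0)=\sigma_0$ and
$b'(\sigma)=\chi((\sigma-\sigma_0)/2\eta\lambda)$. Define
\[
E=i\partial_t-B^2,\qquad Q(y)=B(J^{-2}-1)B,\qquad P_I=H_2+Q-E.
\]
All coefficients and cut-offs vary in $s$ on scales at least
$\lambda^{-1/2}$, and $b(\sigma)=\sigma$ on $4W$. Therefore $P$ and
$P_I$ agree up to $O(\lambda^{-\infty})$ on $w$, and on the functions
obtained from it below by cut-offs in $y$, $E$ and $s$. By
\eqref{eq:current},
\begin{equation}\label{eq:norm}
(\lambda/\ell)\|w\|^2+(\ell/\lambda)\|P_Iw\|^2\les1.
\end{equation}
The Fourier transform of $b'$ is bounded in $L^1$, so
$\|[B,a(s)]\|\les\|a'\|_\infty$. With $F=2\kappa\sigma_0^2$ it follows
that
\begin{equation}\label{eq:Q}
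Q(0)=0,\qquad\|\nabla Q\|\les F,\qquad
\|[E,Q(y)]\|\les F|y|\lambda/\ell.
\end{equation}
In case (b), after a rotation in $y$, we also have
$\|\nabla Q-Fe_1\|\le C(\eta+r_0)F$ with $C$ depending only on
$\Gamma$. We fix $\eta$ and $r_0$ so that
$C(\eta+r_0)\le\eta_1(\eps,\alpha)$.

Set $\mu=F^{1/3}$ and $T=(\kappa^2\ell^3\lambda)^{1/3}\ge1$, so that
$T\sim\mu^2\ell/\lambda$. For $m=\mu,2\mu,4\mu,\dots$ define
\[
\vt_m=\mu^{-2}\min(m/\mu,T),\qquad\rho_m=m\vt_m.
\]
Then $m^{-2}\le\vt_m\les\ell/\lambda$ and $F\rho_m\le m^2$. We claim
that
\begin{equation}\label{eq:zone}
\big\|\one_{[-8,8]}(E/m^2)w\big\|_{(16\rho_m)}^2\les\lambda^\eps\vt_m.
\end{equation}
For $m\ge\mu T$ this follows from \eqref{eq:norm}. If $m<\mu T$, then
$T>1$, and we are in case (b). Apply Proposition~\ref{prop:stark} to
$\mu^{-2}P_I$, in the variable $\mu y$, with $\delta=\eps$ and
$L=\lambda$. By \eqref{eq:norm} and \eqref{eq:Q},
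\[
\big\|(1+\mu^{-2}|E|+\mu|y|)^{-\frac14}w\big\|^2\les\lambda^\eps\mu^{-2}.
\]
On the region in \eqref{eq:zone} the square of the weight is
$\gtrsim\mu/m$, which proves the claim.

Now telescope the operators $\chi(y/\rho_m)\chi(E/m^2)$. This writes
$w$ as a sum of $O(\log\lambda)$ terms
\[
v=a(y/\rho_m)\,\phi(E/m^2)w.
\]
Here $a$ and $\phi$ are uniformly smooth and supported in balls of
radius $8$. Moreover, either $m=\mu$, or $\phi$ is supported in one of
the intervals $\pm[1,8]$, or $a$ vanishes on the unit disc. By
\eqref{eq:comm}, \eqref{eq:norm} and \eqref{eq:Q},
\[
\|P_I\phi(E/m^2)w\|_{(16\rho_m)}^2\les\lambda/\ell\les\vt_m^{-1}.
\]
Together with \eqref{eq:zone} and \eqref{eq:cacc}, this yields
\begin{equation}\label{eq:piece}
\|v\|^2+m^{-2}\|\nabla v\|^2+\vt_m^2\|P_Iv\|^2\les\lambda^\eps\vt_m.
\end{equation}
It follows that the supremum in Lemma~\ref{lem:shell} is
$O(\lambda^\eps)$. This is immediate if $a$ vanishes on the unit disc.
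In the other two cases, apply Lemma~\ref{lem:morrey} in the variable
$y/\rho_m$, with
\[
h=(m^2\vt_m)^{-1},\qquad V=(Q-E)/m^2,\qquad g=\vt_mP_Iv.
\]
As before, $E$ is truncated off the spectral support of $v$ to meet the
hypothesis on $V(0)$.

Finally, multiply each $v$ by a cut-off in $s$ which equals $1$ on $2I$
and is supported in $3I$. The sum $w$ is unchanged. The commutator with
$P_I$ has norm $\les\lambda/\ell\les\vt_m^{-1}$, so \eqref{eq:piece}
persists, now with the original operator $P$. Lemma~\ref{lem:shell}
bounds each term in $L^2L^6$ by $(\lambda^\eps\log\lambda)^{1/2}$. We
sum over the terms, and then over $I$ and $W$. Since $\eps$ is
arbitrary, Proposition~\ref{prop:local} follows.

\section{The proofs of Lemma~\ref{lem:morrey} and Proposition~\ref{prop:stark}}

\begin{proof}[Proof of Lemma~\ref{lem:morrey}]
For $M\ge1$ put $\Phi_M=\sup_{r\ge Mh}r^{-1}\|v\|_{(r)}^2$. Use
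\eqref{eq:virial} with $X=\nabla(|y|^2+r^2)^{1/2}$ and $r\ge Mh$. The
Hessian of this weight is nonnegative, and is $\gtrsim1/r$ on
$|y|\le r$. Hence
\begin{equation}\label{eq:radial}
\begin{aligned}
r^{-1}\|h\nabla v\|_{(r)}^2
&\les\cB+\|v\|^2+h^2\int(|y|+r)^{-3}|v|^2\\
&\les\cB+\|v\|^2+M^{-2}\Phi_M.
\end{aligned}
\end{equation}
So it suffices to bound $\Phi_1$, and this is trivial if $h=1$.
Otherwise one of $\pm V$ is at least $\frac12$ on $|y|\le2r$, provided
$r\le1/(4C_0)$. For such $r$, \eqref{eq:energy} gives
\[
\|v\|_{(r)}^2\les\|h\nabla v\|_{(2r)}^2+(h/r)^2\|v\|_{(2r)}^2+h\cB.
\]
For larger $r$ we have $r^{-1}\|v\|_{(r)}^2\les\|v\|^2$. Thus
$\Phi_M\les\cB+\|v\|^2+M^{-2}\Phi_M$. Fix $M$ large and use
$\Phi_1\le M\Phi_M$.
\end{proof}

The next lemma expresses the fact that a wave which reaches the flux
must be scattered in more than one direction.

\begin{lemma}\label{lem:rellich}
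For each $\beta>0$ there is $M\ge4$ with the following property. Let
$E$ be self-adjoint on $\cK$ with $1\le|E|\le10$. Then every regular
$w$ satisfies
\[
\|w\|_{(4)}^2\le\beta\big(\|\la y\ra^{-\frac34}w\|_{(M)}^2
+\|\nabla_2w\|_{(M)}^2\big)+M\|(H_2-E)w\|_{(M)}^2.
\]
\end{lemma}

\begin{proof}
By the spectral theorem we may assume that $w$ and $E$ are scalar.
Suppose that the inequality fails for $M=n$, with $E=E_n$ and $w=w_n$,
where $\|w_n\|_{(4)}=1$. By \eqref{eq:cacc} and \eqref{eq:hardy}, the
sequence $w_n$ is bounded in $H^1_{\rm loc}(\R^2)$. A subsequence
converges in $L^2_{\rm loc}$ to some $w\ne0$, while $E_n\to E$. The
limit satisfies $(H_2-E)w=0$ off the origin, and
\[
\nabla w\in L^2_{\rm loc},\qquad\la y\ra^{-\frac34}w\in L^2,\qquad
\nabla_2w\in L^2.
\]
If $E\le-1$, use \eqref{eq:energy} with $b=e^{-\la y\ra/2}$. Since
$\Delta b\le b/4$, this gives $w=0$. Now let $E\ge1$. Then $\nabla_2w$
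solves the same equation off the origin. Its angular Fourier
coefficients solve Bessel equations and lie in $L^2(r\,dr)$, so they
vanish. Thus $\nabla_2w=0$. In each half-plane $\pm y_1>0$ we remove
the potential by a change of gauge. There $w$ is a combination of
$e^{i\sqrt Ey_1}$ and $e^{-i\sqrt Ey_1}$, and
$\la y\ra^{-3/4}w\in L^2$ forces $w=0$. Both cases are contradictory.
\end{proof}

Without the flux, the following estimate would be an immediate
consequence of \eqref{eq:virial} with $X=-e_1$.

\begin{lemma}\label{lem:core}
There is $\eta_0=\eta_0(\alpha)>0$ with the following property. Assume
the hypotheses of Lemma~\ref{lem:morrey} with $C_0=10$. Suppose that
$\|\nabla V-e_1\|\le\eta_0$ and that $v$ is supported in $|y|\le L$,
where $L\ge1$. Then $\|v\|^2\les L\|g\|^2$, with a constant depending
only on $\alpha$.
\end{lemma}

\begin{proof}
We have $\|h\nabla v\|^2\les L\|v\|^2+\|g\|^2$, so it suffices to prove
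$\|v\|^2\les\cB$. Use \eqref{eq:virial} with $X=-(1-\chi(y/h))e_1$, and
then \eqref{eq:cacc}. This gives
\begin{equation}\label{eq:force}
\|v\|^2\les\cB+h^{-1}\|v\|_{(4h)}^2.
\end{equation}
We have to absorb the last term.

\smallskip
\emph{Case 1: $h\le h_0$}, where $h_0$ is chosen below. Let $\beta$ be
small and take $M$ from Lemma~\ref{lem:rellich}. Use \eqref{eq:virial}
with $X=\nabla a$, where
\[
a(y)=(M^{-2}y_1^2+y_2^2+M^2h^2)^{\frac12}.
\]
This weight is convex, and on $|y|\le Mh$ its Hessian form controls
$(Mh)^{-1}|\nabla_2v|^2$. Since $|\partial_1a|\le1/M$, we have
$\|X\cdot\nabla V\|\les1/M$ provided $\eta_0\le1/M$. Furthermore, by
Lemma~\ref{lem:morrey},
\[
h^2\int|\Delta^2a|\,|v|^2\les M^3h^2\int(|y|+M^2h)^{-3}|v|^2
\les M^{-1}(\|v\|^2+\cB).
\]
Consequently, with a constant which is \emph{independent of $M$},
\begin{equation}\label{eq:side}
h^{-1}\|h\nabla_2v\|_{(Mh)}^2\les\|v\|^2+M\cB.
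\end{equation}
Put $w(y)=h^{1/2}v(hy)$ and $E=-V(0)$. The left-hand side of
\eqref{eq:side} equals $\|\nabla_2w\|_{(M)}^2$. By
Lemma~\ref{lem:morrey},
\begin{align*}
\|\la y\ra^{-\frac34}w\|^2&\les\|v\|^2+\cB,\\
\|(H_2-E)w\|_{(M)}^2&\les h\|g\|^2+M^3h^2(\|v\|^2+\cB).
\end{align*}
Lemma~\ref{lem:rellich} now shows that
\[
h^{-1}\|v\|_{(4h)}^2\les(\beta+M^4h^2)\|v\|^2+C_M\cB.
\]
Choose first $\beta$, and then $h_0$, small enough to absorb this term
in \eqref{eq:force}.

\smallskip
\emph{Case 2: $h_0<h\le1$.} Use \eqref{eq:virial} with
$X=\nabla(y_2^2+R^2)^{1/2}$, where $R\ge4$. We obtain
\[
R^{-1}\int_{|y_2|\le R}|h\nabla_2v|^2\les\cB+(\eta_0+R^{-3})\|v\|^2.
\]
Since $|\partial_2|v||\le|\nabla_2v|$, the one-dimensional Sobolev
inequality gives
\begin{align*}
\int_{|y_2|\le4}|v|^2&\les R^{-1}\|v\|^2+R\int_{|y_2|\le R}|\nabla_2v|^2\\
&\les h_0^{-2}\big((R^{-1}+R^2\eta_0)\|v\|^2+R^2\cB\big).
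\end{align*}
Choose $R$ large and then $\eta_0$ small, and insert this in
\eqref{eq:force}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stark}]
Write $P=H_2+Q-E$, and normalize $\|w\|\le T^{1/2}$,
$\|Pw\|\le T^{-1/2}$. Let $N$ be a large constant. Implicit constants
in this proof do not depend on $N$. By \eqref{eq:comm}, for
$\phi\in C_c^\infty$ and $m\ge1$,
\begin{equation}\label{eq:source}
\|P\phi(E/m^2)w\|_{(400Nm^2)}\les NT^{-\frac12}.
\end{equation}
Let $\Pi(y)$ be the spectral projection of $E$ onto the set
$16N(1+|E|)\le|y|$. Define the finite quantities
\begin{align*}
\cN&=\int\big\la(1+|E|+|y|)^{\delta-\frac12}w,w\big\ra\,dy,\\
\cX&=\int|y|^{\delta-\frac12}
\big(|\Pi w|^2+|y|^{-1}|\Pi\nabla w|^2\big)\,dy.
\end{align*}
We will prove
\begin{equation}\label{eq:two}
\cX\les C_NL^\delta+N^{-3}\cN,\qquad
\cN\les C_NL^\delta+N^{\frac12}\cX.
\end{equation}
For large $N$ these give $\cN\les C_NL^\delta$, which implies the
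proposition.

For the first inequality, put $\nu=\delta/4$ and $\xi=|y|-\nu y_1$.
This function is convex and comparable to $|y|$. For $n=1,2,4,\dots$
define
\[
\zeta_n=1-\chi\big(\xi/(Nn^2)\big),\qquad
a_n=(\zeta_n-\zeta_{2n})\,\xi^{\delta-\frac12},\qquad
w_n=\chi(E/n^2)w.
\]
Note that $a_n\ge0$, and that $Nn^2\le\xi\le8Nn^2$ on its support.
Apply \eqref{eq:virial} and \eqref{eq:energy} to $w_n$, with $h=1$,
$X=a_n\nabla\xi$ and $b=a_n/|y|$. Add the two identities and sum
over~$n$. There are four kinds of terms.

The terms which are quadratic in $\nabla w_n$ are at least
\[
2\xi^{\delta-\frac12}\,\partial_\xi(\zeta_n-\zeta_{2n})\,
|\nabla\xi\cdot\nabla w_n|^2+\delta\,a_n|y|^{-1}|\nabla w_n|^2.
\]
Here we used the convexity of $\xi$ and
$(1-2\delta)(1+\nu)^2/(1-\nu)\le1-\delta$. The sum over $n$ of the
first expression is nonnegative, by summation by parts. Indeed,
$\partial_\xi\zeta_n\ge0$, and $|\nabla\xi\cdot\nabla w_n|^2$ increases
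with $n$ at each point $y$.

Next, $-\nabla\xi\cdot\nabla Q=\nu-y_1/|y|+O(\eta_1)$ and
$Q=y_1+O(\eta_1|y|)$. So the terms which contain $Q$ and $E$ equal
\[
a_n\big(\nu+O(\eta_1)+O(N^{-1})\big)|w_n|^2\ge\tfrac\nu2a_n|w_n|^2,
\]
if $\eta_1$ is small and $N$ is large.

The functions $\Delta\div X$ and $\Delta b$ are
$O(|y|^{\delta-7/2})$. On the relevant supports we have
$1+|E|\les|y|$ and $|y|\gtrsim N$. So these terms contribute
$O(N^{-3}\cN)$ in total.

Finally, \eqref{eq:cacc} and \eqref{eq:source} give
$\|\nabla w_n\|_{(16Nn^2)}\les(Nn^2T)^{1/2}$. The term which contains
$Pw_n$ is therefore $O(N(Nn^2)^\delta)$. It vanishes unless
$Nn^2\les L$, so these terms sum to at most $C_NL^\delta$. Since
\[
\sum_n(\zeta_n-\zeta_{2n})\,\chi^2(E/n^2)\ge\Pi(y),
\]
the first inequality in \eqref{eq:two} follows.

For the second inequality, decompose $w$ into pieces
$\phi(E/m^2)w$, $m=1,2,4,\dots$. Here either $\phi=\chi$ and $m=1$, or
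$\phi$ is the restriction of $\chi(\cdot/4)-\chi$ to a half-line. The
pieces with $m>T$ contribute $\les T^{2\delta-1}\|w\|^2\le L^\delta$
to~$\cN$. For $m\le T$ put $R=200Nm^2$. On $|y|\ge R$ the projection
$\Pi$ acts as the identity on the piece, so these regions together
contribute $O(\cX)$. It remains to estimate
$v=\chi(y/R)\phi(E/m^2)w$. By \eqref{eq:source},
\[
\|Pv\|^2\les N^2T^{-1}+R^{-\frac12-\delta}\cX_m,
\]
where $\cX_m$ is the part of $\cX$ coming from $R\le|y|\le2R$. Apply
Lemma~\ref{lem:core} in the variable $y/m^2$, with $h=m^{-3}$,
$V=(Q-E)/m^2$ and $g=mPv$. We truncate $E$ off the spectral support
of~$v$, and we require $\eta_1\le\min(\eta_0,1)$. The support has
radius $400N$, so $\|v\|^2\les R\|Pv\|^2$. Hence the contribution of
$v$ to $\cN$ is
\[
\les m^{2\delta-1}\|v\|^2\les C_Nm^{1+2\delta}T^{-1}+N^{\frac12}\cX_m.
\]
Summing over $m\le T$ completes the proof of \eqref{eq:two}.
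\end{proof}

\section{The proof of Theorem~\ref{thm:sharp}}

Throughout this section $M$ is a large integer, and
\[
\tau=M^{-22},\qquad n=M^{23},\qquad\Omega=(-1,1)^2,\qquad
U=e^{i\tau\Delta}\ \text{ on }L^2(\R^2).
\]
Exponents $C$ in expressions $M^C$ are absolute constants, which may
change from line to line. We begin with a quantitative Zeno effect: a
row of apertures confines a wave for the long time $n\tau=M$.

Let $\phi_0(y)=\cos(\pi y_1/2)\cos(\pi y_2/2)$ and $\eps=M^{-8}$. Let
$\phi$ be $\phi_0$ times a cut-off which equals $1$ on $\Omega$, is
supported in $(-1-\eps,1+\eps)^2$, and is smooth at the scale $\eps$.
Define $\psi_0=\one_\Omega\phi_0$ and $\psi_j=\one_\Omega U\psi_{j-1}$.
Note that $\|\psi_0\|=1$.

\begin{lemma}\label{lem:zeno}
For $0\le j\le n$ one has $|\la\psi_j,\phi\ra|\ge1-O(M^{-1/2})$.
\end{lemma}

\begin{proof}
Put $D=\Delta+\pi^2/2$, so that $D\phi_0=0$. Then $D\phi$ vanishes on
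$\Omega$. Since $\phi_0=0$ on $\partial\Omega$, we have
$\|D^2\phi\|\les\eps^{-5/2}$ and
$\|\one_{\Omega^c}\phi\|\les\eps^{3/2}$. If $\psi$ is supported in
$\Omega$ and $\|\psi\|\le1$, then
\[
\Big|\frac d{dt}\la e^{itD}\psi,\phi\ra\Big|
=\big|\la\psi,(e^{-itD}-1)D\phi\ra\big|\les t\eps^{-\frac52}.
\]
Therefore
\[
|\la\psi_j,\phi\ra|\ge|\la\psi_{j-1},\phi\ra|-C\tau^2\eps^{-\frac52}
-C\eps^{\frac32}\|\one_{\Omega^c}U\psi_{j-1}\|.
\]
The squares of the last norms equal $\|\psi_{j-1}\|^2-\|\psi_j\|^2$, so
their sum is at most $1$. The total error is thus
$\les n\tau^2\eps^{-5/2}+n^{1/2}\eps^{3/2}\les M^{-1/2}$.
\end{proof}

Next we replace the aperture by a phase which deflects the unwanted
part of the wave. For integers $R,\nu\ge2$ let $S=(-R,R)^2$ and
\[
N(y)=\lfloor\nu y_1\rfloor\,\one_{S\setminus\Omega}(y),\qquad
K=e^{2\pi i\alpha N}.
\]
Let $\cG$ be the grid formed by the lines $y_1\in\nu^{-1}\Z$ and
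$y_2\in\{\pm1,\pm R\}$. Then $N$ is locally constant off $\cG$.

\begin{lemma}\label{lem:screen}
One can choose $R$, $\nu$ and $1/d$ to be fixed powers of $M$,
independent of $\alpha$, so that the following holds for
$M\ge M_0(\alpha)$. There are smooth functions $f_0,\dots,f_n$,
supported in $|y|\le M^C$ and vanishing within distance $2d$ of $\cG$,
such that $\|f_j\|\le2$, $\|f_j\|_{C^2}\le M^C$, and
\[
\|KUf_{j-1}-f_j\|\les M^{-24},\qquad
\|e^{it\Delta}f_j\|_{L^2((-2,2)^2)}\ge\tfrac12\quad(0\le t\le\tau).
\]
\end{lemma}

\begin{proof}
Let $\|f\|_*=\|\la y\ra^{1/4}f\|+\|f\|_{H^{1/4}}$. In this norm
$e^{it\Delta}$ is bounded by $C\la t\ra$, and indicator functions of
rectangles are uniformly bounded multipliers. Each $\psi_j$ is
supported in $\Omega$ and has norm at most $1$. The explicit kernel of
$U$ therefore gives
\begin{equation}\label{eq:kernel}
|U\psi_j(y)|+|\partial_yU\psi_j(y)|\les\tau^{-2}\la y\ra.
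\end{equation}
It follows that $\|\psi_j\|_*+\|U\psi_j\|_*\le M^C$, uniformly in $j$.
Choose $R=M^C$ so that $\|\one_{S^c}U\psi_j\|\le M^{-24}$.

Put $h_j=K\one_{S\setminus\Omega}U\psi_{j-1}$. For $l\ge1$,
\[
U^lh_j(y)=\frac1{4\pi il\tau}\int_{S\setminus\Omega}
e^{\frac{i|y-y'|^2}{4l\tau}}\,e^{2\pi i\alpha\lfloor\nu y_1'\rfloor}\,
U\psi_{j-1}(y')\,dy'.
\]
Since $\alpha\notin\Z$, the function
$e^{2\pi i\alpha\lfloor\nu y_1'\rfloor}$ has a primitive bounded by
$C_\alpha/\nu$. Integrate by parts in $y_1'$ and use \eqref{eq:kernel}.
This gives $|U^lh_j|\le C_\alpha(R/\tau)^C/\nu$ on $S$. We may thus
choose $\nu=M^C$ so that $\|\one_SU^lh_j\|\le M^{-47}$ for
$M\ge M_0(\alpha)$. Now define
\[
W_j=\psi_j+\sum_{i=1}^jU^{j-i}h_i.
\]
Since $K-1$ is supported in $S$,
\[
KUW_{j-1}-W_j=\one_{S^c}U\psi_{j-1}+\sum_{i<j}(K-1)U^{j-i}h_i
=O_{L^2}(M^{-24}).
\]
In particular $\|W_j\|=1+O(M^{-1})$. We have
$|\la h_j,\phi\ra|\les\eps^{3/2}$ and
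$\|(e^{-it\Delta}-1)\phi\|\les\tau\eps^{-1/2}$. So
Lemma~\ref{lem:zeno} gives
$|\la e^{it\Delta}W_j,\phi\ra|\ge1-O(M^{-1/2})$ for $0\le t\le\tau$.

Finally, $\|W_j\|_*\le M^C$. By truncation and mollification we
approximate $W_j$, up to $M^{-24}$ in $L^2$, by a function whose support
radius and $C^2$ norm are at most $M^C$. We then cut this function off
within distance $O(d)$ of $\cG$. For a sufficiently small $d=M^{-C}$
this changes it by at most $M^{-24}$ in $L^2$. The result is $f_j$.
\end{proof}

We now realize the phase $K$ by a loop of the solenoid. Choose a large
$R_1=M^C$ and a small $\tau_1=M^{-C}$, with exponents that are large
compared to those in Lemma~\ref{lem:screen}. Put $y_*=(3R_1,R)\in\cG$.
The function $N$ is an integer combination of indicator functions of
rectangles whose sides lie in the connected set $\cG$. So there is a
closed path in $\cG$, based at $y_*$, whose winding number around each
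$y\notin\cG$ is $N(y)$. It consists of at most $M^C$ segments, each of
length at most $M^C$. Let $\beta:\R\to\cG$ run through this path on
each of the intervals
\[
[j\tau-2\tau_1,\,j\tau-\tau_1],\qquad1\le j\le n,
\]
and let $\beta=y_*$ elsewhere. By stopping to infinite order at the
corners we make $\beta$ smooth, with
\begin{equation}\label{eq:beta}
\|\beta-y_*\|_{C^k}\le C_kM^{C(k+1)},\qquad k\ge0.
\end{equation}
The path $\beta$ does not depend on $\alpha$.

\begin{prop}\label{prop:guide}
There is an absolute constant $C_2$ with the following property. Let
$M\ge M_0(\alpha)$ and $\Lambda\ge M^{C_2}$. Suppose that in the
cylinder
\[
|y|\le M^{C_2},\qquad-1\le z/2\Lambda\le M+1,
\]
the solenoid is a graph $y=c(z)$ with $|c(z)-\beta(z/2\Lambda)|<d$.
Then there is $f$ with $\|f\|\le2$ and
$f=\one_{[0,4M^2\Lambda^2]}(H)f$ such that
\[
\|e^{-itH}f\|_{L^q([0,M];L^p)}\gtrsim M^{\frac1{2q}}.
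\]
\end{prop}

\begin{proof}
Replacing $\alpha$ by $-\alpha$ if necessary, we may assume that the
graph is oriented upwards. On the part of the cylinder where
$|y-\beta(z/2\Lambda)|>d$, choose the gauge
$A=\alpha\,d\arg(y-\beta(z/2\Lambda))$. Let $g\in C_c^\infty(-1,1)$
with $\|g\|=1$, and let $\sigma=M^{3/4}$. We construct an approximate
solution of the form
\[
\tilde u=e^{i\alpha\Theta(y,z)}\,e^{i\Lambda z-i\Lambda^2t}\,
\sigma^{-\frac12}g\Big(\frac{z-2\Lambda t}\sigma\Big)\,v(t,y),
\]
where $\Theta$ is a smooth branch of $\arg(y-\beta(z/2\Lambda))$ on the
support. Then
\begin{equation}\label{eq:resid}
\|(i\partial_t-H)\tilde u(t)\|\les\|(i\partial_t+\Delta)v(t)\|
+\sigma^{-2}\|v(t)\|.
\end{equation}
We take $C_2$ so large that $\sigma/\Lambda\le\tau_1$. Then
$|z/2\Lambda-t|\le\tau_1/2$ on the support of $\tilde u$. Fix a branch
$\Theta_0$ of $\arg(y-y_*)$ on $|y|\le2R_1$, and let $0\le j<n$.

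For $j\tau\le t\le(j+1)\tau-3\tau_1$ we have $\beta=y_*$ on the support.
On this interval we take
\[
\Theta=\Theta_0,\qquad v=\chi(y/R_1)\,e^{i(t-j\tau)\Delta}f_j.
\]
For $(j+1)\tau-3\tau_1<t\le(j+1)\tau$ the packet passes through a loop.
There we take $v=K^{-1}f_{j+1}$, which is smooth and vanishes near
$\cG$. We obtain $\Theta$ from $\Theta_0$ by continuation along the
vertical lines over $y\notin\cG$. Beyond the loop,
$\Theta=\Theta_0+2\pi N$, so that
$e^{i\alpha\Theta}v=e^{i\alpha\Theta_0}f_{j+1}$. Thus $\tilde u$ is
continuous at $t=(j+1)\tau$.

At all times $\tilde u(t)\in C_c^\infty(\R^3\setminus\Gamma)$. Its jump
at $t=(j+1)\tau-3\tau_1$ has norm at most
\[
\|KUf_j-f_{j+1}\|+M^C(\tau_1+R_1^{-1})\les M^{-24}.
\]
The integral of $\|(i\partial_t+\Delta)v\|$ over the two intervals is
also at most $M^C(\tau_1+R_1^{-1})\les M^{-24}$. By \eqref{eq:resid}
and Duhamel's formula,
\[
\sup_{0\le t\le M}\|e^{-itH}\tilde u(0)-\tilde u(t)\|
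\les nM^{-24}+M\sigma^{-2}\les M^{-\frac12}.
\]
Moreover $\|H^{1/2}\tilde u(0)\|\les\Lambda$. So the projection $f$ of
$\tilde u(0)$ onto $H\le4M^2\Lambda^2$ differs from $\tilde u(0)$ by
$O(M^{-1})$.

For $t$ in the intervals of the first kind, Lemma~\ref{lem:screen} now
shows that $e^{-itH}f$ has $L^2$ norm at least $\frac14$ on a set of
volume $O(\sigma)$. These intervals have total length at least $M/2$.
By H\"older's inequality and $\frac12-\frac1p=\frac2{3q}$, the norm in
question is $\gtrsim M^{1/q}\sigma^{-2/(3q)}=M^{1/(2q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For integers $j\ge C_2+3$ define
\[
c_{M,j}(z)=M^{-j}\big(\beta(M^2z-2M)-y_*\big).
\]
This function is supported in $[2/M,3/M]$. Suppose that, for
$1/M\le z\le4/M$ and in a fixed neighborhood of the vertical axis, a
solenoid is a graph at distance less than $dM^{-j}$ from $c_{M,j}$.
After a translation and a dilation by $M^j$, it satisfies the
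hypothesis of Proposition~\ref{prop:guide} with $\Lambda=M^{j-2}/2$.
Scaling back, the time interval has length $M^{1-2j}$ and the energy is
at most $M^{4j-2}$. Since \eqref{eq:strich} is scale invariant,
\begin{equation}\label{eq:lower}
S_q(M^{2j-1})\gtrsim M^{\frac1{2q}}\qquad\text{for }M\ge M_0(\alpha).
\end{equation}
On the other hand, \eqref{eq:beta} gives
$\|c_{M,j}\|_{C^k}\le C_kM^{C(k+1)-j}$.

Move $\Gamma_0$ so that its segment is vertical and centered at the
origin. Choose $M_j$ with $M_{j+1}>4M_j$ and
$\omega(M_j^{2j-1})\le M_j^{1/j}$. This is possible by the assumption
on $\omega$. The series $\sum_{j\ge j_0}c_{M_j,j}$ converges in
$C^\infty$, and its sum tends to zero in $C^\infty$ as $j_0\to\infty$.
Replace the segment by the graph of this sum. Then \eqref{eq:lower}
holds with $M=M_j$ for all large $j$, which proves the first assertion.

For the second, let $\mathcal O_i$ be the set of $c\in\cC$ such that,
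for some $M\ge i$ and $j\ge C_2+3$, one has $|c-c_{M,j}|<dM^{-j}$ on
$[1/M,4/M]$. This set is open. It is also dense. Indeed, every
$c\in\cC$ vanishes to infinite order at $0$, so it is a limit of
functions which vanish near $0$. To such a function we can add
$c_{M,j}$ with $M$ and $j$ large. By \eqref{eq:lower}, $S_q$ is
unbounded for every $c\in\bigcap_i\mathcal O_i$.
\end{proof}

\section{Appendix: smoothing for a slightly bent solenoid}

We prove Theorem~\ref{thm:main}(iii). The vector field
\[
X=\la x\ra^{-1}\big(x+\chi(y)\,(zc'(z)-c(z),0)\big)
\]
is tangent to $\Gamma_c$. It differs from $\nabla\la x\ra$ by a field
with fixed compact support and $C^3$ norm $O(c_0)$. The Hessian of
$\la x\ra$ is at least $\la x\ra^{-3}$, and
$\Delta^2\la x\ra=-15\la x\ra^{-7}$. Put
$\mathcal A=2X\cdot\nabla_A+\div X$. For small $c_0$, the
three-dimensional version of \eqref{eq:virial} gives
\begin{equation}\label{eq:mor}
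\Re\la Hu,\mathcal Au\ra\gtrsim\|\la x\ra^{-\frac32}\nabla_Au\|^2
+\|\la x\ra^{-\frac72}u\|^2,\qquad u\in\mathcal D(H).
\end{equation}

To justify the identity near $\Gamma_c$, use the coordinates
$y'=y-c(z)$ and $z$, and the gauge $A=\alpha\,d\arg y'$. The quadratic
form of $H$ then has smooth coefficients in $z$. By the method of
difference quotients, $\partial_zu$ lies in the form domain. Near
$\Gamma_c$ the field $X$ is a bounded multiple of $\partial_z$ plus
$O(|y'|)$. So if we multiply $X$ by $1-\chi(y'/r)$, the terms in which
this factor is differentiated are bounded by
\[
\int_{r\le|y'|\le2r}|\nabla_Au|^2+r^{-2}\big(|u|^2+|\partial_zu|^2\big).
\]
This tends to zero with $r$, by \eqref{eq:hardy}.

Now let $u=e^{-itH}f$, where $f$ has spectrum in $[0,2\lambda^2]$ and
$\lambda\ge1$. Then
$\frac d{dt}\la u,\mathcal Au\ra=-2i\Re\la Hu,\mathcal Au\ra$ and
$|\la u,\mathcal Au\ra|\les\lambda\|f\|^2$. Hence the right-hand side
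of \eqref{eq:mor} has time integral $O(\lambda\|f\|^2)$. For
$\lambda=1$ this is the desired bound at low energies. If the spectrum
of $f$ lies in $[\lambda^2/2,2\lambda^2]$, pair the equation with
$\la x\ra^{-7}u$ and use Plancherel's theorem in $t$. We obtain
\[
\lambda^2\|\la x\ra^{-\frac72}u\|^2\les
\|\la x\ra^{-\frac72}\nabla_Au\|^2+\|\la x\ra^{-\frac72}u\|^2
\les\lambda\|f\|^2,
\]
with norms in space-time. Distinct dyadic spectral pieces of $f$ give
functions $\la x\ra^{-7/2}u$ with essentially disjoint time frequencies.
These are orthogonal in $L^2(\R^4)$, and summing the squares proves
\eqref{eq:smooth} with $\zeta=\la x\ra^{-7/2}$. \qed

\end{document}
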